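\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cchi}{\chi_{8d}}
\newcommand{\poc}{\psi\otimes\chi_{8d}}
\newcommand{\Foc}{F\otimes\chi_{8d}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
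\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Values of Bondarenko--Seip size]{Central values of Bondarenko--Seip size for
quadratic twists of Dirichlet-type $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-zero linear combination of Dirichlet characters modulo $q$.
Under some restrictions on $q$ and $F$, Gun and Lunia found $\gg X^{1-\epsilon}$
discriminants $8d$ of size $X$ for which $|L(1/2,\Foc)|$ exceeds
$\exp(\frac1{80}\sqrt{\log X/\log\log X})$. We remove the restrictions and, for the
same number of discriminants, raise the bound to
$\exp(c\sqrt{\log X\log\log\log X/\log\log X})$ for any $c<\sqrt3/4$.
The proof takes as an input the zero-free half-plane $\Re(s)>7/8$ for Dirichlet
$L$-functions from a recent preprint of OpenAI, and any other zero-free half-plane
would give a bound of the same shape. Without this input, we show that
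$1/80$ can be replaced by any constant less than $1/\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:\mathbb Z\to\C$ be a function of period $q\ge1$. For a square-free integer $d$
co-prime to $2q$, let $\cchi=\leg{8d}{\cdot}$ and
$$
L(s,\Foc)=\sum_{n=1}^\infty\frac{F(n)\cchi(n)}{n^s},\qquad \Re(s)>1 .
$$
This function continues to $\C$ with at most a pole at $s=1$. It is a Dirichlet
$L$-function when $F$ is a character, but in general it has no Euler product.
We ask how large it can be at $s=1/2$ as $d$ varies. Writing $\log_j$ for
the $j$-fold iterated logarithm, we put
$$
\cW(X)=\sqrt{\frac{\log X}{\log_2X}},\qquad
\cV(X)=\sqrt{\frac{\log X\,\log_3X}{\log_2X}} .
$$

Soundararajan \cite{KS} showed by his resonance method that
$L(1/2,\chi_D)\ge\exp((1/\sqrt5+o(1))\cW(X))$ for some fundamental discriminant with
$X<|D|\le 2X$. Gun, Kohnen and Soundararajan \cite{GKS} adapted the method so that one
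twisted $L$-value dominates several others. Following them, Gun and Lunia \cite{GL}
considered an odd $q>1$ and a non-zero linear combination $F$ of non-quadratic
characters modulo $q$ whose squares are primitive. They proved that
$$
|L(1/2,\Foc)|>\exp\big(\tfrac1{80}\cW(X)\big)
$$
for $\gg X^{1-\epsilon}$ values of $d$ with $X<|d|\le2X$.

For the Riemann zeta function, Bondarenko and Seip \cite{BS} replaced the scale $\cW$
by $\cV$, using long resonators of a kind introduced by Aistleitner \cite{CA}; see also
de la Bret\`eche and Tenenbaum \cite{BT}. As is pointed out in \cite{GKS}, that argument
depends on the positivity of the coefficients and of the orthogonality relations.
Under the Generalised Riemann Hypothesis (GRH), Darbar and Maiti \cite{DM} found values
$L(1/2,\chi_D)>\exp(c\cV(X))$ for every $c<1/2$. Under the same hypothesis, Dong, Wang,
Zhang and Zhao \cite{DWZZ} reached every $c<1$, and Dong and Liu \cite{DL} showed that
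there are $X^{1-o(1)}$ such discriminants.

In this article we reach the scale $\cV$ for arbitrary $F$. For $1/2\le\Theta<1$, let
$\HH(\Theta)$ be the statement
\begin{center}
\emph{no Dirichlet $L$-function has a zero with $\Re(s)>\Theta$.}
\end{center}
The main theorem of the recent preprint \cite{OAI} includes $\HH(7/8)$. We quote that
result without reproving it, and deduce the following.

\begin{thm}\label{mainthm}
Let $q\ge1$ and let $F$ be any non-zero $\C$-linear combination of Dirichlet characters
modulo $q$. Let $0<c<\sqrt3/4$ and $\epsilon>0$. If $X$ is sufficiently large, then
$$
|L(1/2,\Foc)|~>~\exp\left(c\sqrt{\frac{\log X\,\log\log\log X}{\log\log X}}\right)
$$
holds for $\gg X^{1-\epsilon}$ fundamental discriminants $8d$ of each sign with
$X<|d|\le2X$ and $(d,2q)=1$. For $0<c<1/2$, it holds for $\gg X^{5/6}$ such
discriminants of each sign.
\end{thm}

The next theorem is more precise, and its proof does not use \cite{OAI}.
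For $(a,8q)=1$, let $\cD_a$ be the set of positive square-free $d\equiv a\pmod{8q}$, and let
$$
\cN(X,V)=\#\{d\in\cD_a:\ X<d\le2X,\ |L(1/2,\Foc)|>e^V\}.
$$

\begin{thm}\label{general}
Let $F$ be any function of period $q$ such that $L(1/2,\Foc)\ne0$ for at least one
$d\in\cD_a$. Put $\kappa=1/2$. For $c,\epsilon>0$ and sufficiently large $X$, the
following hold.
\begin{enumerate}
\item[(i)] If $\HH(\Theta)$ holds and $c^2<\kappa\min\{1,3(1-\Theta)\}$, then
$\cN(X,c\cV(X))\gg X^{1-\epsilon}$.
\item[(ii)] If $\HH(\Theta)$ holds and $c^2<\kappa\min\{1,4(1-\Theta)\}$, then
$\cN(X,c\cV(X))\gg X^{1-c^2/(3\kappa)-\epsilon}$.
\item[(iii)] With no hypothesis on zeros, if $c^2<\kappa$, then
$\cN(X,c\cW(X))\gg X^{1-\epsilon}$.
\end{enumerate}
If $F$ is a linear combination of characters modulo $q$ in which a real character has a
non-zero coefficient, then these statements hold for every $a$, and with $\kappa=1$.
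\end{thm}

\begin{rmk}
Thus a single non-zero central value in a residue class forces many large ones in that
class. Some hypothesis is needed: if $F(n)=1-3\cdot\one_{9\mid n}$, then
$L(s,\Foc)=(1-3^{1-2s})L(s,\cchi)$ always vanishes at $1/2$. We shall see that every $F$
in \thmref{mainthm} admits a suitable class $a$. Hence part (iii) replaces the constant
$1/80$ of \cite{GL} by any $c<1/\sqrt2$, using classical tools only.
\end{rmk}

\begin{rmk}
For $F=1$, \thmref{general} gives the bound of \cite{DWZZ} under $\HH(3/4)$ and the count
of \cite{DL} under $\HH(2/3)$, in place of GRH. Refinements of the half-plane, such as
those in \cite{BL,XS}, improve the constants of \thmref{mainthm} accordingly. The
conjectures of Farmer, Gonek and Hughes \cite{FGH} suggest that the logarithm of the
maximum has order $\sqrt{\log X\log_2X}$. We do not reach that order, and we do not know
how to reach $\cV$ for complex characters without a zero-free half-plane.
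\end{rmk}

We comment on the proof. In place of the twisted second moment of \cite{GL}, we compute a
first moment against a real resonator with coefficients of both signs. This resonator
involves integers larger than any fixed power of $X$. For such moduli $\HH(\Theta)$ saves a
factor $X^{1-\Theta}$ in the character sums over $d$. However, summing the approximate
functional equation term by term, as in \cite{DM,DWZZ}, loses $X^{1/4}$, and so gives
nothing when $\Theta\ge3/4$. We avoid this loss by letting $d$ run over products of
several primes. The character sum then factors, and we treat some factors by the quadratic
large sieve and the others by $\HH(\Theta)$. To count the large values we also bound
moments of the resonator of non-integral order.

In \S2 we prepare the tools and state three propositions, which are proved in \S3, \S4 and
\S5. The theorems are deduced from them in \S6.

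\section{Preliminaries}

The letters $p,\ell$ stand for primes, and $\sum'$ is a sum over positive odd square-free
integers. We write $\epsilon$ for an arbitrarily small positive number, and also for
bounded multiples of it. Implied constants may depend on $F$, $q$, $\epsilon$ and the fixed
parameters $\Theta,\theta,\beta,k,t$ introduced below. We put $Q=8q$, fix $a$ with
$(a,Q)=1$, and suppose that $X$ is large.

\begin{lem}[{Heath-Brown \cite[Theorem 1]{HB}}]\label{HB}
For $M_1,M_2\ge1$ and complex numbers $\alpha_n$,
$$
\sideset{}{'}\sum_{m\le M_1}\Big|\sideset{}{'}\sum_{n\le M_2}\alpha_n\leg nm\Big|^2
\ll(M_1M_2)^\epsilon(M_1+M_2)\sideset{}{'}\sum_{n\le M_2}|\alpha_n|^2 .
$$
\end{lem}

By quadratic reciprocity the same bound holds with $\leg mn$ in place of $\leg nm$.
We next record an approximate functional equation whose shape is constant on $\cD_a$.

\begin{lem}\label{afe}
Let $\psi$ be any character modulo $Q$. There are a number $\omega_\psi$ of modulus $1$ and
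a function $G_\psi$, depending only on $\psi$ and $a$, with the following properties.
The function $G_\psi$ is holomorphic for $\Re(s)>-1/2$, has $G_\psi(0)=1$, and is
$O_B(e^{-|\Im(s)|/2})$ for $-1/4\le\Re(s)\le B$. For $d\in\cD_a$ we have
\begin{equation}\label{fe}
L(1/2,\poc)=\omega_\psi\overline{L(1/2,\poc)} ,
\end{equation}
and, if $d>1$, then $L(1/2,\poc)=A(d,\psi)+\omega_\psi\overline{A(d,\psi)}$, where
$$
A(d,\psi)=\sum_{n\ge1}\frac{\psi(n)\cchi(n)}{\sqrt n}V_\psi\Big(\frac n{\sqrt d}\Big),
\qquad
V_\psi(x)=\frac1{2\pi i}\int_{(2)}G_\psi(s)x^{-s}\frac{ds}s .
$$
If $\psi$ is real, then $\omega_\psi=1$. As a function of $a$, the number $\omega_\psi$
satisfies $\omega_\psi(b^2)=\psi(b)^2\omega_\psi(1)$ for $(b,Q)=1$.
\end{lem}

\begin{proof}
Let $\xi$ be the primitive character, of conductor $f\mid Q$, which induces the character
$n\mapsto\psi(n)\leg2n(-1)^{(a-1)(n-1)/4}$ modulo $Q$. Then $\chi^*=\xi\cdot\leg{\cdot}{d}$
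is primitive of conductor $fd$. Quadratic reciprocity gives
$$
L(s,\poc)=E(s)L(s,\chi^*),\qquad E(s)=\prod_{p\mid Q}\Big(1-\xi(p)\leg pd p^{-s}\Big).
$$
Write $\chi^*(-1)=(-1)^{\nu}$ with $\nu\in\{0,1\}$. In terms of Gauss sums, the root number
of $\chi^*$ is
$$
\varepsilon^*=\xi(d)\leg fd\frac{\tau(\xi)}{i^{\nu}\sqrt f}\cdot
\frac{\tau\big(\leg{\cdot}{d}\big)}{\sqrt d},
$$
and the last factor is $1$ or $i$ according as $d\equiv1$ or $3\pmod4$. The symbols
$\leg{-1}d$ and $\leg pd$ for $p\mid Q$ depend only on $d$ modulo $Q$. Hence so do $\nu$,
$E$ and $\varepsilon^*$. Put
$$
\omega_\psi=\varepsilon^*\,\frac{E(1/2)}{\overline{E(1/2)}},\qquad
G_\psi(s)=\Big(\frac f\pi\Big)^{s/2}
\frac{\Gamma(\frac14+\frac{\nu+s}2)}{\Gamma(\frac14+\frac\nu2)}\frac{E(1/2)}{E(1/2+s)} .
$$
The functional equation of $L(s,\chi^*)$ gives \eqref{fe}, and Stirling's formula gives the
bound for $G_\psi$. For $d>1$, the approximate functional equation \cite[Theorem 5.3]{IK}
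reads $L(1/2,\chi^*)=I+\varepsilon^*\bar I$ with
$$
I=\frac1{2\pi i}\int_{(2)}\Big(\frac{fd}\pi\Big)^{s/2}
\frac{\Gamma(\frac14+\frac{\nu+s}2)}{\Gamma(\frac14+\frac\nu2)}L(1/2+s,\chi^*)\frac{ds}s ,
$$
and $E(1/2)I=A(d,\psi)$. If $\psi$ is real, then $\varepsilon^*=1$ and $E(1/2)$ is real.
Finally, if $d\equiv b^2\pmod Q$, then $d\equiv1\pmod8$ and $\leg pd=1$ for all $p\mid Q$.
The only quantity above which then depends on $b$ is $\xi(d)=\psi(b)^2$.
\end{proof}

Moving the contour shows that $V_\psi(x)\ll_B(1+x)^{-B}$ for every $B>0$. Hence, for
$d\in\cD_a$ with $X<d\le2X$ and with $Y=X^{1/2+\epsilon}$,
\begin{equation}\label{trunc}
A(d,\psi)=\frac1{2\pi i}\int_{(1/\log X)}G_\psi(s)\,d^{s/2}
\sum_{n\le Y}\frac{\psi(n)\cchi(n)}{n^{1/2+s}}\,\frac{ds}s+O(X^{-10}).
\end{equation}
On this line $d^{s/2}\ll1$, and $\int(1+|s|)^B|G_\psi(s)|\,|ds/s|\ll_B\log X$.

Choose a square root $\eta_\psi$ of $\omega_\psi$, with $\eta_\psi=1$ for real $\psi$.
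By \eqref{fe} the number
$$
Z(d,\psi)=\bar\eta_\psi\,L(1/2,\poc)
$$
is real, and for $d>1$ it equals $2\Re(\bar\eta_\psi A(d,\psi))$. Let $\Psi$ contain exactly
one member of each set $\{\psi,\bar\psi\}$ of characters modulo $Q$. As in \cite{GL}, the
root number decides whether a conjugate pair cancels.

\begin{lem}\label{decomp}
If $F$ has period $q$, there are constants $B_\psi$, depending on $F$ and $a$, such that
$$
L(1/2,\Foc)=\sum_{\psi\in\Psi}B_\psi Z(d,\psi)\qquad\text{for all }d\in\cD_a .
$$
Suppose that $F=\sum c_\psi\psi$ is a non-zero combination of characters modulo $q$. Then
for some $a$ these constants can be taken not all zero. Moreover, for every $a$ we can take
$B_\psi=c_\psi$ for real $\psi$.
\end{lem}

\begin{proof}
Write $n=hm$, where $h\mid Q^\infty$ and $(m,Q)=1$. For such $m$ we have
$F(hm)=\sum_{\psi\bmod Q}F_h(\psi)\psi(m)$ with $|F_h(\psi)|\le\max|F|$. Therefore
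$$
L(s,\Foc)=\sum_{\psi\bmod Q}b_\psi(s)L(s,\poc),\qquad
b_\psi(s)=\sum_{h\mid Q^\infty}\frac{F_h(\psi)\cchi(h)}{h^s}.
$$
The last series converges absolutely for $\Re(s)>0$ and is the same for all $d\in\cD_a$.
With $b_\psi=b_\psi(1/2)$, we take $B_\psi=b_\psi$ for real $\psi$, and
$B_\psi=b_\psi\eta_\psi+b_{\bar\psi}\bar\eta_\psi$ otherwise.

If $F=\sum c_\psi\psi$, we may regard each $\psi$ as a character modulo $Q$, since $\cchi$
vanishes on even integers. We can then take $b_\psi=c_\psi$. It remains to consider a
non-real $\psi\in\Psi$ with $(c_\psi,c_{\bar\psi})\ne(0,0)$. Here $B_\psi=0$ means
$c_\psi\omega_\psi+c_{\bar\psi}=0$, which holds for at most one value of $\omega_\psi$.
Choose $b$ co-prime to $Q$ with $\psi(b)^2\ne1$. By \lemref{afe}, $B_\psi\ne0$ for $a=1$ or
for $a=b^2$.
\end{proof}

We now choose the set $\cF\subset\cD_a\cap(X,2X]$ over which we average, together with a
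multiplicative function $g$. Fix $0<\theta<1/4$ and put $N=X^\theta$. Case I will give parts
(i) and (ii) of \thmref{general}, and Case II will give part (iii).

\smallskip
\noindent\textbf{Case I.} Assume $\HH(\Theta)$. Put $\delta=1-\Theta$ and
$\delta'=\min\{\delta,1/4\}$, and suppose that $\theta<\delta'$. Fix an even integer $k\ge2$ with
\begin{equation}\label{k}
\theta<\delta'(1-1/k),
\end{equation}
and put $z=X^{1/k}$. For $1\le i\le k$, let $\cL_i$ be the set of primes in
$(2^{(i-1)/k^2}z,\,2^{i/k^2}z]$ which are congruent modulo $Q$ to $a$ if $i=1$, and to $1$
if $i>1$. Thus $|\cL_i|\asymp z/\log z$. Let $\cF=\{\ell_1\cdots\ell_k:\ell_i\in\cL_i\}$ and
$g(n)=1$.

\smallskip
\noindent\textbf{Case II.} Make no assumption on zeros. Let $\cF=\cD_a\cap(X,2X]$ and
$g(n)=\prod_{p\mid n}\frac p{p+1}$.

\smallskip
In both cases $|\cF|=X^{1+o(1)}$, and $\E$ denotes the average over $d\in\cF$. For positive
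$u$ co-prime to $Q$ and $0\le\Re(s)\le1$, put
$$
\Delta(u,s)=\E\Big[(d/X)^{s/2}\big(\cchi(u)-g(u)\one_{u=\square}\big)\Big].
$$
The third part of the next lemma is the key estimate. It says that the sum over $n$ costs
only $X^{\delta'/k}$, rather than $X^{1/4}$. The device of combining mean values of two
factors with pointwise bounds for the others is familiar from the study of primes in short
intervals.

\begin{lem}\label{charI}
In Case I, let $(u,Q)=1$, $\log u\le(\log X)^2$ and $0\le\Re(s)\le1$.
\begin{enumerate}
\item[(i)] If $u$ is a square, then $\Delta(u,s)\ll X^{-1/k+\epsilon}$. If moreover $u$ has
no prime factor exceeding $z$, then $\Delta(u,s)=0$.
\item[(ii)] If $u$ is not a square, then $\Delta(u,0)\ll X^{-\delta+\epsilon}$.
\item[(iii)] We have
$$
\sum_{\substack{n\le Y,\ (n,Q)=1\\ un\ne\square}}\frac{|\Delta(un,s)|}{\sqrt n}
\ll(1+|s|)^kX^{-\delta'(1-1/k)+\epsilon}.
$$
\end{enumerate}
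\end{lem}

\begin{proof}
If $u$ is a square, only those $d$ with $(d,u)>1$ contribute to $\Delta(u,s)$. They make up
a proportion $\ll(\log u)(\log z)/z$ of $\cF$. This proves (i).

For a non-square $v$ co-prime to $Q$, we have
$$
\Delta(v,s)=\leg2v\prod_{i=1}^kT_i(v),\qquad
T_i(v)=\frac1{|\cL_i|}\sum_{\ell\in\cL_i}\leg\ell v\Big(\frac\ell z\Big)^{s/2}.
$$
Under $\HH(\Theta)$ all non-trivial zeros have real part in $[1-\Theta,\Theta]$. The
truncated explicit formula \cite[Chapter 19]{HD} therefore gives
$\sum_{\ell\le x}\chi(\ell)\log\ell\ll x^\Theta\log^2(mx)$, uniformly for $x\ge2$ and
non-principal $\chi$ modulo $m$. We detect the congruence in $\cL_i$ by characters modulo
$Q$. The product of any of these with $\leg\cdot v$ is non-principal modulo $Qv$. Hence
partial summation yields
\begin{equation}\label{point}
T_i(v)\ll(1+|s|)z^{-\delta}X^\epsilon\qquad\text{if }\log v\le2(\log X)^2 .
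\end{equation}
This proves (ii).

For (iii), write $n=n_1n_2^2$ with $n_1$ square-free. Since $\sum_{n_2\le Y}1/n_2\ll\log X$,
it is enough to fix $v=un_2^2$ and $1\le M\le Y$, and to prove the stated bound for
$$
\Xi=M^{-1/2}\sideset{}{'}\sum_{\substack{M\le n_1<2M\\ (n_1,Q)=1,\ vn_1\ne\square}}
\ \prod_{i=1}^k|T_i(vn_1)| .
$$
Let $h$ be an integer with $0\le h\le k/2$. A product of $h$ distinct factors $T_i(vn_1)$
has the form $\sum'_{m\le2z^h}\alpha_m\leg m{n_1}$ with $\sum|\alpha_m|^2\ll z^{-h}X^\epsilon$.
The symbol $\leg mv$ has been absorbed in $\alpha_m$, so the size of $v$ plays no role. By
\lemref{HB}, the sum over $n_1$ of the squared modulus of such a product is
$\ll X^\epsilon(1+M/z^h)$. Apply the Cauchy--Schwarz inequality to two disjoint groups of
$h$ factors, and \eqref{point} to the other $k-2h$ factors. We get
$$
\Xi\ll(1+|s|)^kX^\epsilon\,\Xi_h,\qquad
\Xi_h=M^{-1/2}\Big(1+\frac M{z^h}\Big)X^{-\delta'}z^{2h\delta'} .
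$$
If $M\ge z^{k/2}=X^{1/2}$, then $\Xi_{k/2}\ll(M/X)^{1/2}\ll X^{-1/4+\epsilon}$, which
suffices. Otherwise $z^h\le M<z^{h+1}$ for some $0\le h<k/2$. As $\delta'\le1/4$, we then have
$$
\min\{\Xi_h,\Xi_{h+1}\}\le(\Xi_h\Xi_{h+1})^{1/2}
\ll X^{-\delta'}z^{-h/2+(2h+1)\delta'}\le X^{-\delta'}z^{\delta'} .
$$
This proves (iii).
\end{proof}

In Case II we use a version, for arithmetic progressions, of a mean value estimate found in
the work of Jutila \cite{MJ}.

\begin{lem}\label{charII}
In Case II, for $1\le U\le X$ and $0\le\Re(s)\le1$, we have
$$
\sum_{u\le U,\ (u,Q)=1}|\Delta(u,s)|^2\ll(1+|s|)^2\,UX^{-1+\epsilon}.
$$
\end{lem}

\begin{proof}
Put $T(u,x)=\sum_{d\in\cD_a,\,d\le x}\leg du$. By partial summation and Minkowski's
inequality, it suffices to show that, uniformly for $x\le2X$,
\begin{equation}\label{jut}
\sum_{u\le U,\ (u,Q)=1}\big|T(u,x)-g(u)\one_{u=\square}T(1,x)\big|^2\ll UX^{1+\epsilon}.
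\end{equation}
We insert $\mu^2(d)=\sum_{b^2\mid d}\mu(b)$. If $u$ is a square, then
$$
T(u,x)=\sum_{\substack{b\le\sqrt x\\(b,Qu)=1}}\mu(b)
\Big(\frac{x\,\varphi(u)}{b^2Qu}+O(X^\epsilon)\Big)
=g(u)\frac xQ\prod_{p\nmid Q}\Big(1-\frac1{p^2}\Big)+O(X^{1/2+\epsilon}),
$$
so the squares contribute acceptably to \eqref{jut}.

Write the other $u$ as $u_1u_2^2$ with $u_1>1$ square-free. Fix $u_2$, and put
$U_1=U/u_2^2$ and $b_0=(X/U_1)^{1/2}$. Consider first a fixed $b\le b_0$. We detect the
congruence modulo $Q$ by characters and the co-primality to $u_2$ by the M\"obius function.
The P\'olya--Vinogradov inequality then bounds the sum over $d$ by $O(U_1^{1/2}X^\epsilon)$.
Thus these $b$ contribute $O(X^{1/2+\epsilon})$ to $T(u,x)$.

For the terms $b>b_0$, write $d=v^2m$ with $m$ square-free, so that $b\mid v$. They contribute
$$
\ll X^\epsilon\sum_{b_0<v\le\sqrt{2X}}\ \Big|
\sideset{}{'}\sum_{\substack{m\le x/v^2,\ (m,u_2)=1\\ v^2m\equiv a\ (\mathrm{mod}\ Q)}}
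\leg m{u_1}\Big| .
$$
By Minkowski's inequality and \lemref{HB}, the $\ell^2$-norm of this over $u_1\le U_1$ is
$$
\ll X^\epsilon\sum_{b_0<v\le\sqrt{2X}}\Big(U_1+\frac X{v^2}\Big)^{1/2}\frac{X^{1/2}}v
\ll X^\epsilon\Big((U_1X)^{1/2}+\frac X{b_0}\Big)\ll X^\epsilon(U_1X)^{1/2}.
$$
So each $u_2$ contributes $O(UX^{1+\epsilon}/u_2^2)$, and \eqref{jut} follows.
\end{proof}

We turn to the resonator. Fix $\psi_0\in\Psi$. From now on $\kappa=1$ if $\psi_0$ is real,
and $\kappa=1/2$ otherwise. Fix $0<\beta<1/4$ and put $y=\log X$. We define a set of primes
$\cP$, weights $w(p)$ and a number $\gamma$.

\smallskip
\noindent\textbf{Case I.} Let $\cP_j$ be the set of primes in $(e^{j-1}y,e^jy]$, and let
$\cP$ be the union of the $\cP_j$ over the integers $j$ with
$(\log y)^\beta\le j\le(\log y)^{1-\beta}$. Put $w(p)=j$ on $\cP_j$, and
$\gamma=(1-2\beta)\log_3X/\log_2X$.

\smallskip
\noindent\textbf{Case II.} Let $\cP$ be the set of primes in $(y,y^{1/(2\beta)}]$. Put
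$w(p)=\log p$ and $\gamma=(1-2\beta)/\log_2X$.

\smallskip
Let $\chi$ be a character modulo $Q$, and let $\iota(\chi)$ be $1$ if $\chi$ is principal and
$0$ otherwise. By the prime number theorem in progressions modulo $Q$, in both cases
\begin{equation}\label{pnt}
\sum_{p\in\cP}\frac{\chi(p)}{p\,w(p)}=(\iota(\chi)+o(1))\gamma .
\end{equation}
In Case I this follows from $\sum_{p\in\cP_j}\chi(p)/p=(\iota(\chi)+o(1))/\log y$, which
holds uniformly in $j$.

Let $\phi\in[-\beta,\beta]$ be a parameter, with $\phi=0$ if $\psi_0$ is real. All our
estimates are uniform in $\phi$. Let $r$ be the multiplicative function supported on
square-free products of primes in $\cP$ with
$$
r(p)=\frac{\lambda\,\Re(e^{-i\phi}\psi_0(p))}{\sqrt p\;w(p)},\qquad
\lambda=\sqrt{\frac{(1-\beta)\log N}{\kappa\gamma}} .
$$
Let $\cM$ be the set of those square-free products $m$ for which
$w(m):=\sum_{p\mid m}w(p)\le\log N$. Put
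$$
R(d)=\sum_{m\in\cM}r(m)\cchi(m),\qquad
P=\prod_{p\in\cP}\big(1+g(p)r(p)^2\big),\qquad \Lambda=2\kappa\lambda\gamma .
$$
Then $R(d)$ is real, and
\begin{equation}\label{Lambda}
\Lambda=2\sqrt{\kappa\theta(1-\beta)(1-2\beta)}\times
\begin{cases}\cV(X)&\text{in Case I},\\ \cW(X)&\text{in Case II}.\end{cases}
\end{equation}
In Case II the elements of $\cM$ are at most $N$, and $R$ is a resonator of the type used in
\cite{KS}. In Case I we have $p\le y^2$ on $\cP$, so that $\log m\le2\log N\log y$ on $\cM$.
Here the size of $r(p)$ is modelled on \cite{BS}. Negative coefficients of this size, with
the first blocks of primes left out, are used in \cite{DWZZ2} to count small values of
$L(1/2,\chi_{8p})$ under GRH.

Since $\lambda^2\ll y\log y$, we have $\max_p|r(p)|=o(1)$. From \eqref{pnt} and
$\min_pw(p)\to\infty$, we get
\begin{equation}\label{rsums}
\sum_pr(p)^2w(p)=(1-\beta+o(1))\log N,\qquad \sum_pr(p)^2=o(y),\qquad
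\sum_p\frac{|r(p)|}{\sqrt p}\ll\Lambda=o(\sqrt y).
\end{equation}
In particular $1\le P\le\sum_mr(m)^2=X^{o(1)}$. In both cases $e^{-w(p)}\le y/p$, and so
\begin{equation}\label{l1}
\sum_{m\in\cM}|r(m)|\le N^{1/2}\prod_{p\in\cP}\big(1+|r(p)|e^{-w(p)/2}\big)
\le N^{1/2}e^{O(\Lambda\sqrt y)}=N^{1/2}X^{o(1)} .
\end{equation}

The theorems rest on the following three propositions.

\begin{prop}\label{res}
We have $\E[R(d)^2]\ll P$. Moreover $\E[|R(d)|^t]\ll X^\epsilon$ for every fixed $t$ with
$0<t<2\delta/\theta$ in Case I, and for $t=4$ in Case II.
\end{prop}

The next bound is due to Heath-Brown \cite{HB} for real characters, and is proved in
\cite{GL} for the characters considered there. We include a short proof covering all $\psi$.

\begin{prop}\label{fourth}
For every character $\psi$ modulo $Q$, we have $\E[Z(d,\psi)^4]\ll X^\epsilon$.
\end{prop}

\begin{prop}\label{first}
If $\psi\ne\psi_0,\bar\psi_0$, then
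$\big|\E[Z(d,\psi)R(d)^2]\big|\le Pe^{o(\Lambda)}$. Further, the parameter
$\phi=\phi(X)$ can be chosen so that
$$
\E[Z(d,\psi_0)R(d)^2]\ge P\exp\big((\cos\beta+o(1))\Lambda\big).
$$
\end{prop}

\section{Proof of \propref{res}}

For $m,m'\in\cM$, the product $mm'$ is a square only if $m=m'$. Hence
\begin{equation}\label{R2}
\E[R(d)^2]=\sum_{m\in\cM}g(m)r(m)^2+\sum_{m,m'\in\cM}r(m)r(m')\Delta(mm',0),
\end{equation}
and the first sum is at most $P$.

\subsection*{Case I}
By \lemref{charI} and \eqref{l1}, the second sum in \eqref{R2} is
$\ll NX^{-\delta+\epsilon}=o(1)$. This gives the first assertion.

For the second, we bound $R(d)$ in terms of the prime sums
$S_j(d)=\sum_{p\in\cP_j}r(p)\cchi(p)$. Put $W_j=y/j^{3/2}$. As $j\ge(\log y)^\beta$, we have
$\sum_jW_j=o(y)$. Define
$$
\rho=\rho(d)=\max\Big\{1,\ \max_j\big(|S_j(d)|/W_j\big)^{1/j}\Big\}.
$$
The number $R(d)$ is the sum of the coefficients of degree at most $\log N$ of the polynomial
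$$
\mathcal R(x)=\prod_{p\in\cP}\big(1+r(p)\cchi(p)x^{w(p)}\big).
$$
For complex $\zeta$ we have $|1+\zeta|\le\exp(\Re(\zeta)+|\zeta|^2/2)$. Thus, on the circle
$|x|=1/\rho$,
$$
\log|\mathcal R(x)|\le\sum_j|S_j(d)|\rho^{-j}+\frac12\sum_pr(p)^2\le\sum_jW_j+o(y)=o(y),
$$
uniformly in $d$. Cauchy's estimate for the coefficients gives
$|R(d)|\le X^{o(1)}\rho^{\log N}$. With $h_j=\lceil t\log N/(2j)\rceil$, it follows that
\begin{equation}\label{Rt}
|R(d)|^t\le X^{o(1)}\Big(1+\sum_j\big(S_j(d)/W_j\big)^{2h_j}\Big).
\end{equation}

We have $\sum_{p\in\cP_j}r(p)^2\ll y/(j^2\log_3X)$ and $|\cP_j|\ll e^jy/\log y$. Also
$j=o(\log y)$ and $t\theta<2\delta\le1$. Hence, for large $X$,
$$
\sum_{p\in\cP_j}r(p)^2\le\frac y{j^2},\qquad
\sum_{p\in\cP_j}|r(p)|\le\Big(\frac{e^jy}j\cdot\frac y{j^2}\Big)^{1/2}=e^{j/2}W_j,\qquad
h_j\le\frac yj .
$$
Write $h=h_j$ and expand $\E[S_j(d)^{2h}]$ as a sum over $2h$-tuples of primes. A tuple
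whose product is a square can be split into pairs of equal primes. These tuples therefore
contribute at most
$$
(2h-1)!!\,(y/j^2)^h\le(hy/j^2)^h\le W_j^{2h}.
$$
The product of any tuple has logarithm at most $4h\log y\le y^2$. By \lemref{charI}(ii),
the remaining tuples contribute
$$
\ll X^{-\delta+\epsilon}e^{jh}W_j^{2h}\le X^{-\delta+\epsilon}N^{t/2}y\,W_j^{2h}=o(W_j^{2h}),
$$
because $t\theta/2<\delta$. So each term of the sum in \eqref{Rt} has average at most $2$.
There are at most $\log y$ terms, and hence $\E[|R(d)|^t]\le X^{o(1)}$.

\subsection*{Case II}
For $t\in\{2,4\}$, write $R(d)^t=\sum_{u\le N^4}\alpha(u)\cchi(u)$, where $\alpha$ is the
$t$-fold Dirichlet convolution of $r\one_{\cM}$. The divisor bound gives
$\sum\alpha(u)^2\ll X^\epsilon(\sum r(m)^2)^t\ll X^\epsilon$. By the Cauchy--Schwarz
inequality and \lemref{charII},
$$
\sum_u\alpha(u)\Delta(u,0)\ll N^2X^{-1/2+\epsilon}=o(1).
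$$
For $t=2$, this and \eqref{R2} give $\E[R(d)^2]\ll P$. For $t=4$, the sum of $\alpha(u)g(u)$
over squares $u$ is at most $\prod_p(1+6r(p)^2+r(p)^4)$, which is $X^{o(1)}$ by
\eqref{rsums}. \qed

\section{Proof of \propref{fourth}}

By \eqref{trunc}, H\"older's inequality and $|\cF|=X^{1+o(1)}$, it suffices to show that
$$
\sideset{}{'}\sum_{d\le2X}\Big|\sum_{n\le Y}\frac{\psi(n)\cchi(n)}{n^{1/2+s}}\Big|^4
\ll X^{1+\epsilon}
$$
uniformly for $\Re(s)\ge0$. The square of the inner sum is
$\sum_{n\le Y^2}\alpha(n)\cchi(n)n^{-1/2}$, where $\alpha$ is supported on odd integers and
$\alpha(n)\ll X^\epsilon$. Its modulus is at most
$$
\sum_{n_2\le Y}\frac1{n_2}\,\Big|\sideset{}{'}\sum_{n_1\le Y^2/n_2^2}
\frac{\alpha(n_1n_2^2)}{\sqrt{n_1}}\leg2{n_1}\leg d{n_1}\Big| .
$$
By Minkowski's inequality and \lemref{HB}, the $\ell^2$-norm of this expression over $d$ is
$\ll X^\epsilon(X+Y^2)^{1/2}\ll X^{1/2+\epsilon}$, as required. \qed

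\section{Proof of \propref{first}}

Let $\psi$ be any character modulo $Q$. With $x_p=\psi(p)p^{-1/2-s}$, define
$$
K_\psi(s)=\sum_{p\nmid Q}\log\Big(1+\frac{2g(p)r(p)x_p-(1-g(p))x_p^2}{1+g(p)r(p)^2}\Big).
$$
Suppose that $\Re(s)\ge-2/\log y$. Then $x_p\ll p^{-1/2}$ for $p\in\cP$, and
$(1-g(p))|x_p|^2\le p^{-3/2}$ for every $p\nmid Q$. Each fraction above thus has modulus at
most $1/2$, and we use the principal logarithm. By \eqref{rsums}, $K_\psi$ is holomorphic
and $O(\Lambda)$ in this half-plane. Cauchy's estimate gives
\begin{equation}\label{Kprime}
K_\psi'(0)\ll\Lambda\log y=o(\log X).
\end{equation}
As $\max|r(p)|=o(1)$ and $g(p)=1+o(1)$ on $\cP$, we also have
$$
K_\psi(0)=2\sum_{p\in\cP}\frac{r(p)\psi(p)}{\sqrt p}+o(\Lambda)
=\lambda\sum_{p\in\cP}
\frac{e^{-i\phi}\psi_0\psi(p)+e^{i\phi}\bar\psi_0\psi(p)}{p\,w(p)}+o(\Lambda).
$$
Now \eqref{pnt} shows that
\begin{equation}\label{K0}
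K_{\psi_0}(0)=(e^{i\phi}+o(1))\Lambda,\qquad
K_\psi(0)=o(\Lambda)\quad\text{for }\psi\ne\psi_0,\bar\psi_0 .
\end{equation}

\begin{lem}\label{mainterm}
We have
$$
\E[A(d,\psi)R(d)^2]=P\big(C_\psi e^{K_\psi(0)}+o(1)\big),
$$
where $C_\psi=L(1,\psi^2)$ if $\psi$ is not real, and
$C_\psi=\big(\frac{\varphi(Q)}{4Q}+o(1)\big)\log X$ if $\psi$ is real.
\end{lem}

\begin{proof}
Let
$$
D_\cM(d)=\sum_{m,m'\in\cM}r(m)r(m')\sum_{\substack{n\ge1\\ mm'n=\square}}
\frac{g(mm'n)\psi(n)}{\sqrt n}V_\psi\Big(\frac n{\sqrt d}\Big),
$$
and let $D(d)$ be the same sum over all $m,m'\ge1$. For square-free $m,m'$, the product
$mm'n$ is a square exactly when $n$ is $mm'/(m,m')^2$ times a square. Hence
\begin{equation}\label{gcd}
\sum_{\substack{n\le Y\\ mm'n=\square}}\frac1{\sqrt n}
+\sum_{\substack{n\ge1\\ mm'n=\square}}\frac{|V_\psi(n/\sqrt d)|}{\sqrt n}
\ll\frac{(m,m')}{\sqrt{mm'}}\log X .
\end{equation}

\emph{Step 1: the off-diagonal terms.} By \eqref{l1} and the decay of $V_\psi$, we may
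restrict both $A(d,\psi)R(d)^2$ and $D_\cM(d)$ to $n\le Y$ with error $O(X^{-9})$. As in
\eqref{trunc}, we then find that
$$
\E\big[A(d,\psi)R(d)^2-D_\cM(d)\big]
=\frac1{2\pi i}\int_{(1/\log X)}G_\psi(s)X^{s/2}\mathcal E(s)\frac{ds}s+O(X^{-9}),
$$
where
$$
\mathcal E(s)=\sum_{m,m'\in\cM}r(m)r(m')\sum_{\substack{n\le Y\\(n,Q)=1}}
\frac{\psi(n)}{n^{1/2+s}}\,\Delta(mm'n,s).
$$

In Case I we have $\log(mm'n)\le(\log X)^2$. By \lemref{charI}(iii) and \eqref{l1}, the
terms with $mm'n\ne\square$ contribute $\ll(1+|s|)^kNX^{-\delta'(1-1/k)+\epsilon}$ to
$\mathcal E(s)$. This saves a power of $X$, by \eqref{k}. By \lemref{charI}(i), \eqref{gcd}
and \eqref{rsums}, the other terms contribute
$$
\ll X^{-1/k+\epsilon}\prod_p\Big(1+r(p)^2+\frac{2|r(p)|}{\sqrt p}\Big)\ll X^{-1/k+\epsilon}.
$$

In Case II, we collect terms to write $\mathcal E(s)=\sum_{u\le N^2Y}\alpha(u)\Delta(u,s)$.
Here $N^2Y\le X$, and the divisor bound gives
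$$
\sum_u|\alpha(u)|^2\ll X^\epsilon\Big(\sum_m r(m)^2\Big)^2\sum_{n\le Y}\frac1n\ll X^\epsilon .
$$
By \lemref{charII}, $\mathcal E(s)\ll(1+|s|)X^{\theta-1/4+\epsilon}$, which again saves a
power of $X$. In both cases, therefore,
\begin{equation}\label{step1}
\E[A(d,\psi)R(d)^2]=\E[D_\cM(d)]+o(1).
\end{equation}

\emph{Step 2: completing the sum.} Put $\sigma=(\log y)^{-2}$, so that $\sigma w(p)=o(1)$
uniformly on $\cP$. If $r(m)\ne0$ and $m\notin\cM$, then $N^{-\sigma}e^{\sigma w(m)}\ge1$.
Using this, the symmetry in $m$ and $m'$, the bound $g(mm'n)\le g((m,m'))$ and \eqref{gcd},
we get
\begin{align*}
D(d)-D_\cM(d)
&\ll N^{-\sigma}\log X\prod_{p\in\cP}
\Big(1+g(p)r(p)^2e^{\sigma w(p)}+\frac{3|r(p)|}{\sqrt p}\Big)\\
&\ll P\exp\Big(-\sigma\log N+\sum_{p\in\cP}r(p)^2\big(e^{\sigma w(p)}-1\big)+O(\Lambda)\Big).
\end{align*}
By \eqref{rsums}, the exponent equals $-(\beta+o(1))\sigma\log N$. Thus
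\begin{equation}\label{step2}
D_\cM(d)=D(d)+o(P).
\end{equation}

\emph{Step 3: the complete sum.} The Dirichlet series
$$
\sum_{mm'n=\square}r(m)r(m')g(mm'n)\psi(n)n^{-1/2-s}
$$
is an Euler product over $p\nmid Q$. With $g=g(p)$, $r=r(p)$ and $x=x_p$, its factor at $p$ is
$$
1+\frac{gx^2}{1-x^2}+\frac{2grx}{1-x^2}+\frac{gr^2}{1-x^2}
=\frac{1+gr^2+2grx-(1-g)x^2}{1-x^2}.
$$
Consequently
$$
D(d)=\frac P{2\pi i}\int_{(2)}G_\psi(s)\,d^{s/2}L(1+2s,\psi^2)\,e^{K_\psi(s)}\frac{ds}s .
$$
Move the contour to $\Re(s)=-1/\log y$. There $L(1+2s,\psi^2)\ll(1+|s|)\log y$, and the new
integral contributes
$$
\ll P\exp\Big(-\frac y{2\log y}+O(\Lambda)\Big)=o(P).
$$
The only pole crossed is at $s=0$. If $\psi$ is not real, the pole is simple, with residue
$L(1,\psi^2)e^{K_\psi(0)}$. If $\psi$ is real, it is double, with residue
$$
\frac{\varphi(Q)}{2Q}\,e^{K_\psi(0)}\Big(\frac12\log d+K_\psi'(0)+O(1)\Big).
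$$
These estimates are uniform for $d\in\cF$. Together with \eqref{Kprime}, \eqref{step1} and
\eqref{step2}, they prove the lemma.
\end{proof}

\begin{proof}[Proof of \propref{first}]
Since $R(d)$ is real, \lemref{mainterm} gives
$$
\E[Z(d,\psi)R(d)^2]=2P\,\Re\big(\bar\eta_\psi C_\psi e^{K_\psi(0)}\big)+o(P).
$$
As $C_\psi\ll\log X=e^{o(\Lambda)}$, the first assertion follows from \eqref{K0}. If $\psi_0$
is real, then $\eta_{\psi_0}=1$, $\phi=0$ and $K_{\psi_0}(0)$ is real, so the second
assertion follows as well.

Suppose that $\psi_0$ is not real. Then $\bar\eta_{\psi_0}C_{\psi_0}$ is a non-zero constant.
The function $\phi\mapsto\Im K_{\psi_0}(0)$ is continuous, and by \eqref{K0} it equals
$(\pm\sin\beta+o(1))\Lambda$ at $\phi=\pm\beta$. For large $X$ it therefore takes every value
modulo $2\pi$. Choose $\phi$ so that $\bar\eta_{\psi_0}C_{\psi_0}e^{K_{\psi_0}(0)}$ is real
and positive. Since $\Re K_{\psi_0}(0)\ge(\cos\beta+o(1))\Lambda$, the second assertion follows.
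\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{general}}

\begin{proof}[Proof of \thmref{general}]
By hypothesis, some coefficient $B_{\psi_0}$ in \lemref{decomp} is non-zero, and this is all
that we shall use. In the situation of the last sentence of the theorem, \lemref{decomp}
provides a real $\psi_0$ with $B_{\psi_0}\ne0$ for every $a$. We prove (i)--(iii) with the
value of $\kappa$ attached to $\psi_0$ in \S2. This is enough, because the statements for
$\kappa=1$ imply those for $\kappa=1/2$.

We work in Case I for (i) and (ii), and in Case II for (iii). Take $\theta$ slightly larger
than $c^2/(4\kappa)$. The conditions on $c$ allow us to have $\theta<1/4$, and in addition
$\theta<3\delta/4$ in (i) and $\theta<\delta$ in (ii). Next take $\beta$ so small that
\begin{equation}\label{choice}
2(1-\beta)\sqrt{\kappa\theta(1-\beta)(1-2\beta)}>c ,
\end{equation}
and take $\phi$ as in \propref{first}. Put
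$$
\cZ(d)=\Re\Big(\frac{L(1/2,\Foc)}{B_{\psi_0}}\Big)
=Z(d,\psi_0)+\sum_{\psi\in\Psi,\ \psi\ne\psi_0}\Re\Big(\frac{B_\psi}{B_{\psi_0}}\Big)Z(d,\psi),
$$
and let $\cS$ be the set of $d\in\cF$ with $\cZ(d)>e^{(1-\beta)\Lambda}$. By \eqref{Lambda}
and \eqref{choice}, every $d\in\cS$ satisfies the required lower bound for $|L(1/2,\Foc)|$
when $X$ is large. It remains to bound $|\cS|$ from below.

By \propref{first},
$$
\E[\cZ(d)R(d)^2]\ge P\exp\big((\cos\beta+o(1))\Lambda\big).
$$
By \propref{res}, the integers $d\notin\cS$ contribute at most $O(Pe^{(1-\beta)\Lambda})$ to
this average. Since $\cos\beta>1-\beta$ and $P\ge1$, we obtain
\begin{equation}\label{lower}
\E\big[\one_{d\in\cS}\,\cZ(d)R(d)^2\big]\ge1 .
\end{equation}
Also $\E[\cZ(d)^4]\ll X^\epsilon$, by \propref{fourth}.

In (i) we can fix $t$ with $8/3<t<2\delta/\theta$, and in (iii) we take $t=4$. Then
$3/4-2/t>0$. From \eqref{lower}, H\"older's inequality and \propref{res}, we get
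$$
1\le\E[\cZ(d)^4]^{1/4}\;\E[|R(d)|^t]^{2/t}\Big(\frac{|\cS|}{|\cF|}\Big)^{3/4-2/t}
\ll X^\epsilon\Big(\frac{|\cS|}{|\cF|}\Big)^{3/4-2/t}.
$$
Hence $|\cS|\gg X^{1-\epsilon}$.

In (ii) we use instead the bound $R(d)^2\ll NX^\epsilon$ from \eqref{l1}. Then \eqref{lower}
gives $1\ll NX^\epsilon(|\cS|/|\cF|)^{3/4}$, so that $|\cS|\gg X^{1-4\theta/3-\epsilon}$. As
$\theta$ may be taken arbitrarily close to $c^2/(4\kappa)$, part (ii) follows.
\end{proof}

\begin{proof}[Proof of \thmref{mainthm}]
By \lemref{decomp} there is a class $a$ for which some $B_{\psi_0}$ is non-zero. The proof
just given shows that the conclusions of \thmref{general} hold for this class. By
\cite{OAI} we may take $\Theta=7/8$. With $\kappa=1/2$, part (i) applies when $c^2<3/16$.
Part (ii) applies when $c^2<1/4$, and then $1-c^2/(3\kappa)>5/6$. This proves the theorem
for $d>0$.

For $d<0$ we have $\cchi=\chi_{-4}\,\chi_{8|d|}$. So it suffices to apply the result for
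positive $d$ to $F\chi_{-4}$, which is a non-zero linear combination of characters modulo $4q$.
\end{proof}

\begin{rmk}
The argument gives two further facts. First, with $\Theta=7/8$ the choice $k=2$ satisfies
\eqref{k} for all $\theta<1/16$. Hence for $c<\sqrt2/4$ the $\gg X^{1-\epsilon}$ integers
$|d|$ in \thmref{mainthm} can be taken to be products of exactly two primes. Second, if
$\psi_0$ is not real, then either square root of $\omega_{\psi_0}$ may serve as
$\eta_{\psi_0}$. Hence $\cZ(d)$ takes large values of both signs, with the same lower bounds
for their number.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CA} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function
along vertical lines}, Math. Ann. \textbf{365} (2016), 473--496.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme
values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

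\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications},
Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{DM} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet
$L$-functions}, arXiv:2406.01519.

\bibitem{HD} H. Davenport, \emph{Multiplicative number theory}, third edition, Graduate Texts
in Mathematics 74, Springer, 2000.

\bibitem{DL} Z. Dong and L. Liu, \emph{Extreme values of quadratic Hecke $L$-functions},
arXiv:2609.16807.

\bibitem{DWZZ} Z. Dong, W. Wang, H. Zhang and S. Zhao, \emph{Extreme values of quadratic
Dirichlet $L$-functions}, arXiv:2607.20408.

\bibitem{DWZZ2} Z. Dong, W. Wang, H. Zhang and S. Zhao, \emph{Small nonzero central values of
Dirichlet $L$-functions}, arXiv:2612.27895.

\bibitem{FGH} D. W. Farmer, S. M. Gonek and C. P. Hughes, \emph{The maximum size of
$L$-functions}, J. Reine Angew. Math. \textbf{609} (2007), 215--236.

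\bibitem{GKS} S. Gun, W. Kohnen and K. Soundararajan, \emph{Large Fourier coefficients of
half-integer weight modular forms}, arXiv:2004.14450.

\bibitem{GL} S. Gun and R. Lunia, \emph{On extreme values of quadratic twists of
Dirichlet-type $L$-functions}, arXiv preprint, 2024.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta
Arith. \textbf{72} (1995), 235--275.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloquium
Publications 53, American Mathematical Society, 2004.

\bibitem{MJ} M. Jutila, \emph{On the mean value of $L(1/2,\chi)$ for real characters},
Analysis \textbf{1} (1981), 149--161.

\bibitem{BL} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis},
arXiv:2610.12234.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$}, preprint, September 30, 2026, \texttt{github.com/openai/math}.

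\bibitem{KS} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann.
\textbf{342} (2008), 467--486.

\bibitem{XS} Y. Xu and H. Sang, \emph{Amplified moments and a refinement of the quasi-Riemann
hypothesis}, arXiv:2610.15291.

\end{thebibliography}

\end{document}
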